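\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A Weighted Kemnitz Theorem for Lattice Points in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher showed that among any $4n-3$ planar lattice points there are $n$ whose sum is divisible by $n$. We prove that the same number of points suffices for every congruence $w_1x_1+\dots+w_nx_n\equiv 0\pmod n$ whose coefficients are coprime to $n$ and add up to a multiple of $n$. This holds for all primes $n$ and for all sufficiently large integers $n$.
\end{abstract}

\maketitle

\section{Introduction}

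Call $w_1,\dots,w_n\in\Z_n=\Z/n\Z$ a \emph{system of weights} if they are units with sum zero. A \emph{solution} in a multiset $X$ of points of $\Z_n^2$ consists of $n$ distinct members $x_1,\dots,x_n$ of $X$ with
\[
 w_1x_1+\dots+w_nx_n=0\,.
\]
Let $g(n)$ be the least number such that every multiset of this size contains a solution for every system of weights.

For $w_1=\dots=w_n=1$ this is the planar version of the problem of Erd\H os, Ginzburg, and Ziv~\cite{EGZ}. After work of Alon and Dubiner~\cite{AD} and of R\'onyai~\cite{Ro}, Reiher~\cite{Re} confirmed the conjecture of Kemnitz~\cite{Ke} that the answer in this case is $4n-3$. The multisets of size $4n-4$ without a solution have since been described by Schlage-Puchta~\cite{SP} for large primes and by Liu~\cite{Liu} for all $n$. Liu also obtained sharp conditions under which the unweighted sums of a given length cover $\F_p^2$.

In one dimension, Caro~\cite{Ca} conjectured and Grynkiewicz~\cite{Gr} proved that the bound $2n-1$ survives the introduction of arbitrary coefficients with sum zero. Grynkiewicz' theorem applies to all finite abelian groups, but in the plane it yields only $g(n)\le n^2+n-1$. We show that
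\begin{equation}\label{eq:main}
 g(n)=4n-3
\end{equation}
for every prime $n$ (Theorem~\ref{thm:prime}) and for every sufficiently large integer $n$ (Theorem~\ref{thm:large}). The lower bound comes from equal weights and $n-1$ copies of $\{0,1\}^2$. Neither assumption on the weights can be omitted. If their sum is not zero, copies of $(1,0)$ contain no solution, and for the coefficients $1,-1,0,\dots,0$ distinct points contain none.

Kemnitz' conjecture reduces to primes, so the prime case of~\eqref{eq:main} contains Reiher's theorem. Our proof of this case does not use that theorem. It also shows that, unless many points coincide or are collinear, \emph{every} element of $\F_p^2$ is a weighted sum, even if the weights are invertible matrices (Theorem~\ref{thm:cover}).

Primes are treated in the second and third section. The use of lowest-degree forms to study sumsets follows Dhar and Luo~\cite{DL}, who showed that the $(p-1)$-fold sumset of one quadrangle is $\F_p^2$. Products of linear factors in the same group algebra were studied by Peng~\cite{Pe}, and the proof of Lemma~\ref{lem:form} is a Mason-type argument as in~\cite{Mo}. The last two sections deal with large $n$. They adapt the expansion method of~\cite{AD} and Zakharov's reduction to convex geometry~\cite{Za} to weights and composite moduli.

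\section{Preliminary Results}

\subsection*{Notational conventions}
Throughout, $p$ is an odd prime. Members of a multiset are counted with multiplicity, and distinct members may be equal as points. A \emph{quadruple} is a set of four different points of an affine plane over a field of characteristic $\ne2$. It is a \emph{quadrangle} if no three of them are collinear. Otherwise exactly one line, its \emph{axis}, contains at least three of them. The \emph{defect} of a quadruple $A$ is $\sum_L\max(|A\cap L|-2,0)$, where $L$ runs over all lines. A multiset of size $4k$ with multiplicities at most $k$ can be split into $k$ quadruples: list equal members consecutively and deal them out cyclically.

A multiset of size eight is \emph{exceptional} if it consists of the six vertices of a complete quadrilateral and two copies of a point, the \emph{apex}, that lies on none of the four sides. Each side $L$ then determines a \emph{standard split}. The apex and the three vertices on $L$ form a quadruple of defect~$1$, while the apex and the other three vertices form a quadrangle.

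\begin{lem}\label{lem:eight}
Let $A$ and $B$ be quadruples such that some line contains at least three points of $A$ and at most one of $B$. Then the multiset $Y=A\cup B$ is exceptional or can be split into two quadruples of smaller total defect.
\end{lem}

\begin{proof}
Call a split \emph{fair} if no line contains at least three points of one part and at most one of the other. Fair splits have total defect $\sum_L\max(|Y\cap L|-4,0)$ and all others have more, so we look for a fair one. Let $\ell$ be a line containing the largest number $m$ of members of $Y$, and let $O$ consist of the members off $\ell$.

If $m\ge6$, list $O$ first and deal out cyclically. Both parts have axis $\ell$, so the split is fair.

Let $m=5$ and $O=\{a,b,c\}$ with $a\ne b$. We put $a,b$ and two members of $\ell$ into the first part, sharing the double points between the parts. If the line $ab$ meets no double point on $\ell$, the first part can be made a quadrangle, and the split is fair. If there is no such choice of $a,b$, then $O$ is collinear, since $\ell$ has at most two double points. The line $ab$ then contains two points of the second part, and the split is fair again.

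Let $m=4$. Divide $O$ into pairs $\{a,b\}$, $\{c,d\}$ of different points. They extend to two quadrangles partitioning $Y$ unless the pairing is \emph{blocked}, either by a double point of $\ell$ on one of the lines $ab$, $cd$, or by a single point of $\ell$ on both. As no five members are collinear, this cannot happen if $O$ has a double point, and no point blocks two pairings. So we may assume that there are three pairings, blocked by three different points. At least two of these are single, say $ac\cap bd$ and $ad\cap bc$, and this forces $O$ to be a quadrangle. The three diagonal points of a quadrangle are not collinear in characteristic $\ne2$. Hence the third blocking point is double, and $Y$ is exceptional with sides $ac,bd,ad,bc$.

Finally let $m\le3$. If there is a double point, no line through it contains two further members. The other six points contain at most four collinear triples, so one of their ten splits into two triples yields two quadrangles. If there is no double point, each point lies in at most three collinear triples, so there are $t\le8$ such triples. Let $e$ be the number of disjoint pairs of them. Exactly $5t-2e$ of the $35$ splits fail to consist of quadrangles. For $t=8$ we have $e=28-24=4$. For $t=7$ we have $e\ge1$, because otherwise the triples form a Fano configuration. Thus $5t-2e<35$ in all cases.
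\end{proof}

\begin{cor}\label{cor:frac}
Let $\mu$ be a measure of total mass $4$ on a finite subset of $\mathbb Q^2$ that gives mass at most $1$ to each point and at most $2$ to each line. Then $\mu=\sum_A\kappa_A1_A$, where $A$ runs over quadrangles, $\kappa_A\ge0$, and $\sum_A\kappa_A=1$.
\end{cor}

\begin{proof}
These measures form a rational polytope, so we may assume that $\mu$ is rational. Cyclic dealing gives such a representation by quadruples. Take one of least average defect. If some $A$ occurring in it has an axis, then some $B$ occurring in it meets this axis at most once. By Lemma~\ref{lem:eight}, $1_A+1_B$ is a nonnegative combination of quadruples with smaller total defect; in the exceptional case it is half the sum of the four quadrangles of the standard splits. This contradicts minimality.
\end{proof}

\begin{lem}\label{lem:form}
Let $F\in\overline{\F}_p[x,y]$ be a form of degree $2p-2$ with no linear factor of multiplicity at least $p$. Then $F/\lambda\notin(x^p,y^p)$ for some linear factor $\lambda$ of $F$.
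\end{lem}

\begin{proof}
A form of degree less than $2p$ has at most one representation $Ax^p+By^p$ by forms. If the claim fails, we therefore have $F=DG$ and $G=Ax^p+By^p$, where $A,B$ are coprime forms of some degree $m<p$ and every linear factor of $F$ divides $D$. Here $m\ge1$, since $G$ is not the $p$-th power of a linear form.

Put $J=A_xB_y-A_yB_x$. Euler's identity gives $yJ=m(A_xB-AB_x)$. So $J=0$ would imply $A_x=B_x=0$, and both $A$ and $B$ would be multiples of $y^m$. Thus $J\ne0$. Now
\[
 x^pJ=B_yG_x-B_xG_y\qquad\text{and}\qquad y^pJ=A_xG_y-A_yG_x\,,
\]
so a linear factor of multiplicity $e$ in $G$ has multiplicity at least $e-1$ in $J$. If $G$ has $r$ different linear factors, it follows that $p+m-r\le2m-2$. Hence $\deg F\ge r+p+m\ge2p+2$, which is absurd.
\end{proof}

We identify the group algebra of $\F_p^2$ over $\overline{\F}_p$ with $\overline{\F}_p[x,y]/(x^p,y^p)$. Writing $\lambda_a=a_1x+a_2y$, the point $a=(a_1,a_2)$ corresponds to
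\[
 T^a=(1+x)^{a_1}(1+y)^{a_2}=1+\lambda_a+\tfrac12(\lambda_a^2-a_1x^2-a_2y^2)+\cdots,
\]
and $\sum_aT^a=x^{p-1}y^{p-1}$. A set $E$ \emph{carries} a quadratic form $Q$ if some linear combination of the $T^a$ with $a\in E$ equals $Q$ plus terms of higher degree. If $E$ \emph{lies on no conic}, meaning that no nonzero polynomial of degree at most $2$ vanishes on it, then $E$ carries every quadratic form.

A quadruple $A$ of defect at most $1$ is a translate of $\{0,u,v,\alpha u+\beta v\}$ with $u,v$ independent. The element $(\alpha+\beta-1)-\alpha T^u-\beta T^v+T^{\alpha u+\beta v}$ shows that $A$ carries
\[
 Q_A=\tfrac12(\alpha^2-\alpha)\lambda_u^2+\alpha\beta\lambda_u\lambda_v+\tfrac12(\beta^2-\beta)\lambda_v^2\,.
\]
The discriminant is $\alpha\beta(\alpha+\beta-1)$, so $Q_A$ is squarefree if $A$ is a quadrangle. If $A$ has defect $1$, we take $u$ along the axis and $\beta=0$. Then $Q_A$ is a nonzero multiple of $\lambda_u^2$.

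\begin{cor}\label{cor:sum}
Let $A_1,\dots,A_{p-1}\subseteq\F_p^2$ be quadruples of defect at most $1$ such that $\prod_iQ_{A_i}$ has no linear factor of multiplicity at least $p$. Then there is an index $l$ such that $E+\sum_{i\ne l}A_i=\F_p^2$ whenever $E$ lies on no conic.
\end{cor}

\begin{proof}
Lemma~\ref{lem:form} gives an $l$ with $\prod_{i\ne l}Q_{A_i}\notin(x^p,y^p)$. A suitable quadratic monomial multiplies this product into a nonzero multiple of $x^{p-1}y^{p-1}$, and terms of higher degree vanish. So $\sum_aT^a$ is a product of elements supported on $E$ and on the sets $A_i$ with $i\ne l$.
\end{proof}

To check the condition on $E$ we use the following observation. If a polynomial of degree at most $2$ vanishes at $a+b$, $a+b'$, $a'+b$, and $a'+b'$, then the polar form $\beta$ of its quadratic part satisfies
\begin{equation}\label{eq:polar}
 \beta(a-a',b-b')=0\,.
\end{equation}

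\begin{cor}\label{cor:real}
The sum of any $p$ quadrangles in $\F_p^2$ is $\F_p^2$. If $A_1,\dots,A_r\subseteq\Z^2$ are quadrangles and $t_1,\dots,t_r$ are reals with $\sum|t_i|\ge1$, then every translate of $\sum t_i\conv A_i$ meets $\Z^2$.
\end{cor}

\begin{proof}
By~\eqref{eq:polar} the sum of two quadrangles lies on no conic, so Corollary~\ref{cor:sum} gives the first claim. For the second we may assume $t_i\ge0$ and $\sum t_i=1$. The $A_i$ remain quadrangles modulo large primes $p$. Choose integers $k_i\ge0$ with sum $p$ and $k_i/p\to t_i$. By the first claim, $\Z^2+\sum(k_i/p)\conv A_i$ contains $p^{-1}\Z^2$. Now let $p\to\infty$.
\end{proof}

\section{Resolution of the Prime Case}

\begin{thm}\label{thm:cover}
Let $X$ be a multiset of $4p-3$ points of $\F_p^2$ with at most $p-1$ members at any point and at most $2p-2$ on any line, and let $M_1,\dots,M_p\in\mathrm{GL}_2(\F_p)$. Then every point of $\F_p^2$ equals $M_1x_1+\dots+M_px_p$ for some distinct members $x_1,\dots,x_p$ of $X$.
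\end{thm}

\begin{proof}
Put $k=p-1$. An \emph{arrangement} is a partition of $X$ into quadruples $A_1,\dots,A_k$ and one further member $z$ that has the least possible total defect.

We claim that if $A_i$ has an axis, then $A_i$ has defect $1$ and there is a quadrangle $A_j$ such that $A_i\cup A_j$ is exceptional with apex $z$. Indeed, the axis contains at most $2k$ members, so some $A_j$ meets it at most once. By Lemma~\ref{lem:eight}, $A_i\cup A_j$ is exceptional, with apex $o$ say. By minimality this pair has total defect $1$, and each of its standard splits yields another arrangement. Suppose that $z\ne o$, and pass to the standard split of a side not containing $z$. Two vertices on this side are off the line $oz$, and they form a quadrangle with $o$ and $z$. This lowers the total defect, so the claim holds.

Since the apex lies on no side, passing to standard splits produces an arrangement in which no axis contains $z$. Among all such arrangements choose one that minimises the largest multiplicity $m$ of a linear factor of $F=\prod_{i\le k}Q_{M_iA_i}$.

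Suppose that some factor $\lambda$ has multiplicity $m>k$. Then $\lambda^2$ divides some $Q_{M_iA_i}$, and we take $A_j$ as in the claim. There is no complete quadrilateral in $\F_3^2$: its sides would use all four directions, so the line through two opposite vertices would coincide with a side. Hence $k\ge4$. In the product of the other $k-2$ forms, $\lambda$ has multiplicity between $k-2$ and $m-2$, so the remaining linear factors have total multiplicity at most $k-2$. The images of the four sides under $M_i$ have different directions. One of these directions, $u$, is such that $\lambda_u$ is not proportional to $\lambda$ and has multiplicity at most $(k-2)/3$ in that product. Use the corresponding standard split, with the quadrangle in position $j$. The multiplicities in $F$ are now at most $m-1$ for $\lambda$, at most $(k-2)/3+3\le k$ for $\lambda_u$, and at most $k-1$ for all other factors. This contradiction proves $m\le k$.

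Let $l$ be the index that Corollary~\ref{cor:sum} provides for the quadruples $M_iA_i$. It remains to show that
\[
 E=\{M_la+M_pb : a,b\text{ are distinct members of }A_l\cup\{z\}\}
\]
lies on no conic. Let a polynomial of degree at most $2$ with polar form $\beta$ vanish on $E$. If $a\in A_l$ and $A_l\setminus\{a\}$ is not collinear, then~\eqref{eq:polar} yields $\beta(M_l(a-z),\,\cdot\,)=0$. This applies to all four points if $A_l$ is a quadrangle, and to the three points on the axis otherwise. As $z$ is on no axis, these vectors $a-z$ span the plane, whence $\beta=0$. So the polynomial is affine. It vanishes on $M_lA_l+M_pz$ and is therefore zero.
\end{proof}

\begin{thm}\label{thm:prime}
Every prime number $n$ satisfies $g(n)=4n-3$.
\end{thm}

\begin{proof}
Let $|X|=4n-3$. Any $n$ equal members form a solution, which settles $n=2$. So let $n=p$ and let all multiplicities be at most $p-1$. If $2p-1$ members lie on a line, which after a translation passes through $0$, divide them into $p-1$ pairs of different points and one singleton. By the Cauchy--Davenport theorem the weighted sum of these $p$ sets is the whole line, so it contains $0$. Otherwise Theorem~\ref{thm:cover} applies.
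\end{proof}

\section{Preliminary Results on Large Moduli}

\subsection*{Notational conventions}
From now on we assume that for infinitely many $n$ there are a system of weights and a multiset $X$ of $4n-3$ points of $\Z_n^2$ without a solution. All asymptotic notation refers to this sequence of counterexamples, and \emph{fixed} means independent of $n$. Implied constants may depend on fixed parameters. We pass to subsequences without comment, finitely many times in all. Thus bounded integers may be taken to be fixed, and each set $Y$ of members or indices that we consider has a \emph{mass} $\lim|Y|/n$. Characters take values in $\R/\Z$, and $\|\cdot\|$ is the distance to $0$ in this group.

\begin{lem}\label{lem:grow}
Fix $0<\delta<\frac12$ and let $n$ be large. Let $D$ generate a subgroup $H$ of $\Z_n^2$, and suppose that every nontrivial character $\chi$ of $H$ satisfies $\|\chi(d_\chi)\|\ge1/(\delta^2n)$ for some $d_\chi\in D$. If $B\subseteq H$ has density $\beta\in(0,\frac12]$, then some $d\in D$ satisfies
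\[
 |(B+d)\setminus B|\ge\frac{|B|}{C\rho}\,,\qquad\text{where }\rho=\min(\beta,\delta)^{1/3}n+n^{2/3}
\]
and $C$ is an absolute constant.
\end{lem}

\begin{proof}
The function $h\mapsto|(B+h)\setminus B|$ is subadditive. So it suffices to find a sum $h$ of at most $C\rho/4$ elements of $D$ with $|B\cap(B+h)|\le\frac34|B|$.

Choose $d_1,d_2,\ldots\in D$ such that the groups $\langle d_1,\dots,d_i\rangle$ increase strictly to $H$, and let $m_i\le n$ be the successive indices. There are at most $2\log_2n$ of them, and at most three exceed $\sqrt n$. Each element of $H$ is uniquely of the form $\sum c_id_i$ with $0\le c_i<m_i$. For $0<\gamma\le1$ let $U_\gamma$ consist of the elements with $c_i<\gamma^{1/3}m_i$ whenever $m_i>\sqrt n$. It has density at least $\gamma$, and its elements are sums of at most $3\gamma^{1/3}n+n^{2/3}$ elements of $D$.

If $\beta\le\delta$, some $h\in U_{2\beta}$ works, because $\sum_h|B\cap(B+h)|=|B|^2$. Otherwise choose $u\in U_\delta$ uniformly at random. By Parseval's identity at most $4/\delta$ nontrivial characters satisfy $|\mathbb E\,e^{2\pi i\chi(u)}|>\frac12$. For each of them add $c_\chi d_\chi$ to $u$, where the $c_\chi$ are independent uniform integers in $[0,\delta^2n)$. This adds at most $4\delta n$ summands. The resulting random element $h$ has $|\mathbb E\,e^{2\pi i\chi(h)}|\le\frac12$ for all $\chi\ne0$. Therefore
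\[
 \mathbb E\,|B\cap(B+h)|\le\bigl(\beta+\tfrac12(1-\beta)\bigr)|B|\le\tfrac34|B|\,.\qedhere
\]
\end{proof}

Consider a finite set $\Omega$ and a family of \emph{moves}, each having a \emph{support} of size $O(1)$ in $\Omega$ and a \emph{value} in $\Z_n^2$. For $\Omega'\subseteq\Omega$ let $H(\Omega')$ be generated by the values of the moves supported in $\Omega'$.

\begin{lem}\label{lem:moves}
For every fixed $\eta>0$ there is a set $\Omega'\subseteq\Omega$ with $|\Omega\setminus\Omega'|\le\eta n$ for which one of the following holds.
\begin{enumerate}
\item[(a)] There are $o(n)$ moves with disjoint supports in $\Omega'$ such that the subset sums of their values cover $H(\Omega')$.
\item[(b)] Some nontrivial character $\chi$ of $H(\Omega')$ satisfies $\|\chi(d)\|=O(1/n)$ for the values $d$ of all moves supported in $\Omega'$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (b) fails along every subsequence. For each fixed $\delta$ and large $n$, Lemma~\ref{lem:grow} then applies to the values of the moves in any set that omits at most $\eta n$ elements. It suffices to obtain (a) with $O(\varepsilon n)$ moves for every small fixed $\varepsilon>0$. We work in rounds, always deleting the support of a move when we select it.

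A round begins as follows. As long as deleting at most $n^{2/3}$ elements makes the generated group smaller, we delete them. This happens at most $2\log_2n$ times. Call the remaining set $\Omega'$ and put $H=H(\Omega')$. We can now greedily select $\lceil\sqrt n\rceil$ families of at most $2\log_2n$ moves, each family generating $H$. The subset sums of their values meet all cosets of any subgroup of index at most $\sqrt n$ in $H$, since each family adds a new coset until all are reached.

Next start with $B=\{0\}$. Let $H'$ always denote the group generated by the moves in the undeleted set, and let $\beta$ be the largest density of $B$ in a coset of $H'$. While $\beta\le\frac12$, apply Lemma~\ref{lem:grow} to a translate of the part of $B$ in such a coset, select a move of the resulting value $d$, and replace $B$ by $B\cup(B+d)$. When $H'$ shrinks, $\beta$ does not decrease. So $\beta$ doubles or exceeds $\frac12$ within $O(\rho)$ steps, and the process stops after
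\[
 O\bigl(\delta^{1/3}\log(1/\delta)\,n+n^{2/3}\log n\bigr)
\]
steps, with an absolute implied constant. For small $\delta$ this is at most $\varepsilon n$.

Run the process a second time to obtain $B'$. For the final group $H'$, each of $B$ and $B'$ fills more than half of some coset, so $B+B'$ contains a coset of $H'$. If $[H:H']\le\sqrt n$, the moves of this round are as required. Otherwise we start a new round with the undeleted set. Since $|\Z_n^2|=n^2$, there are at most four rounds. Altogether $O(\varepsilon n)\le\eta n$ elements are deleted.
\end{proof}

We apply this first to the weights. A \emph{frame} consists of a fixed number of different residues $\omega_1,\dots,\omega_r$, occurring among the weights with positive masses $\nu_1,\dots,\nu_r$, and of fixed nonzero integers $u_1,\dots,u_r$ with greatest common divisor $1$, such that the subgroup
\[
 \Gamma=\Bigl\{\sum c_i\omega_i : c\in\Z^r,\ \sum c_iu_i=0\Bigr\}
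\]
of $\Z_n$ has a fixed order $t$. We write $\nu_0=1-\sum_{i\ge1}\nu_i$. If $\sum b_iu_i=1$ and $\omega=\sum b_i\omega_i$, then
\begin{equation}\label{eq:frame}
 \omega_i\in u_i\omega+\Gamma\qquad\text{for all }i\,.
\end{equation}

\begin{cor}\label{cor:frame}
For every fixed $\eta\in(0,1)$ there is a frame with $\nu_0\le\eta$.
\end{cor}

\begin{proof}
Let $\Omega$ consist of the indices $1,\dots,n$ and the members of $X$. A move consists of an index $i$ and two members $a,b$, and has value $w_i(b-a)$. Then $H(\Omega')$ is generated by the differences of the members in $\Omega'$.

In case (a) assign $a$ to $i$ for each of the $o(n)$ moves. Assign members of $\Omega'$ outside these moves to all other indices. As the weights add up to zero, the weighted sum lies in $H(\Omega')$. Replacing some of the $a$ by the corresponding $b$ gives a solution, which is impossible.

So (b) holds. Choose $a,b\in\Omega'$ with $\chi(b-a)=e/n\ne0$. For each index $i\in\Omega'$ the residue $ew_i$ is represented by a nonzero integer of size $O(1)$. In particular $\gcd(e,n)=O(1)$, and these weights take $O(1)$ values. Let $\omega_1,\dots,\omega_r$ be those of positive mass. Let $u_1,\dots,u_r$ be the corresponding integers, divided by their greatest common divisor. Then $e\Gamma=0$, so $|\Gamma|=O(1)$.
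\end{proof}

We turn to the points. Let $V\subseteq\Z^s$ be a fixed finite set whose differences generate $\Z^s$. Let $Y\subseteq X$, and let $\varphi\colon Y\to V$ be a map whose fibres have positive masses $\mu(v)$. Put
\[
 \Lambda=\Bigl\{c\in\Z^Y:\sum c_y=0,\ \sum c_y\varphi(y)=0\Bigr\}
 \quad\text{and}\quad
 N=\Bigl\{\sum c_yy:c\in\Lambda\Bigr\}\subseteq\Z_n^2\,.
\]
Each fibre lies in a coset of $N$. A \emph{swap} is a pair $(A,B)$ of disjoint sets of members of $Y$ with $1_B-1_A\in\Lambda$, and its value is $\sum B-\sum A$. We speak of a \emph{model of dimension $s$} if there are disjoint swaps, involving $o(n)$ members altogether, such that the subset sums of their values cover $N$.

\begin{cor}\label{cor:model}
Let $Y_0\subseteq X$ have mass $m$ and lie in a coset of a subgroup of order $O(n^\sigma)$, where $\sigma\in\{0,1,2\}$. For every fixed $\eta\in(0,m)$ there is a model with $Y\subseteq Y_0$, $\mu(V)\ge m-\eta$, and $|N|=O(n^{\sigma-s})$. In particular $s\le\sigma$.
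\end{cor}

\begin{proof}
We start with $Y=Y_0$ and $s=0$, and ensure that $s\le i$ and $|N|=O(n^{\sigma-i})$ hold after $i$ steps.

For one step, fix a basis of the lattice $\Lambda_V=\{c\in\Z^V:\sum c_v=0,\ \sum c_vv=0\}$. As moves take the swaps of two members of one fibre, and the swaps that project without cancellation onto a basis vector. Apply Lemma~\ref{lem:moves} to $\Omega=Y$ with a parameter smaller than $\eta/3$ and than all $\mu(v)$, and replace $Y$ by $\Omega'$. All fibres still have positive mass, so the moves generate $\Lambda$ and their values generate $N$. In case (a) we have a model.

In case (b) choose a base member $y_v$ in each fibre. A basis of $\Lambda$ is formed by the nonzero vectors $1_y-1_{y_{\varphi(y)}}$ and the basis of $\Lambda_V$ placed on the base members. Each of these vectors is a sum of $O(1)$ moves. Hence there is a homomorphism $\psi\colon\Lambda\to\Z$, bounded on this basis, with $\chi(\sum c_yy)=\psi(c)/n$. As $\Lambda_V$ is a direct summand of $\Z^V$, we can extend $\psi$ to $\Z^Y$ so that $\psi(1_y)=O(1)$ for all $y$.

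Append $\psi(1_y)$ to $\varphi(y)$ as a new coordinate. The new group $N$ lies in the kernel of $\chi$. Since $\chi$ has a nonzero value of norm $O(1/n)$, the order of $N$ is multiplied by $O(1/n)$. Discard the fibres of mass zero, and identify the affine lattice generated by the remaining image with some $\Z^{s'}$, where $s'\le s+1$. This completes the step. As $|N|\ge1$, case (b) occurs at most twice.
\end{proof}

\begin{lem}\label{lem:plan}
Given a model and a frame, there do not exist $v_0\in V$ and positive reals $\pi_i(v)$, where $1\le i\le r$ and $v\in V$, such that
\begin{enumerate}
\item[(i)] $\sum_v\pi_i(v)=\nu_i$ for all $i$,
\item[(ii)] $\nu_0+\sum_i\pi_i(v)<\mu(v)$ for all $v$,
\item[(iii)] the vector $z=\sum_{i,v}tu_i\pi_i(v)(v-v_0)$ belongs to $\Z^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise we construct a solution. Note that $t\mid n$ and $\Gamma=(n/t)\Z_n$. The vectors $u_i(v-v_0)$ generate $\Z^s$. So for $v\ne v_0$ there are integers $c_i(v)=\pi_i(v)n+O(1)$ with $\sum c_i(v)u_i(v-v_0)=(n/t)z$. By~\eqref{eq:frame}, the vector $\sum c_i(v)\omega_i(v-v_0)\in\Z_n^s$ lies in $\Gamma^s$. Every element of $\Gamma$ is a combination of the $\omega_i$ with bounded coefficients, and the vectors $v-v_0$ generate $\Z^s$. After changing the $c_i(v)$ by $O(1)$ we may thus assume
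\[
 \sum_{i,v}c_i(v)\omega_i(v-v_0)=0\quad\text{in }\Z_n^s\,.
\]

For $v\ne v_0$, assign members of the fibre over $v$ to $c_i(v)$ indices of weight $\omega_i$. Assign members of the fibre over $v_0$ to all other indices. By (i), (ii), and the positivity of the $\pi_i(v)$, this can be done with distinct members. We can also arrange that, for each swap $(A,B)$ of the model, the members of $A$ receive the weight $\omega_1$ and those of $B$ remain unused.

The resulting coefficient vector satisfies the equations defining $\Lambda$ modulo $n$. These equations define a surjection $\Z^Y\to\Z^{1+s}$, so the vector lifts to $\Lambda$, and the weighted sum lies in $N$. Carrying out suitable swaps changes this sum by any prescribed element of $\omega_1N=N$, so we can make it zero.
\end{proof}

The \emph{depth} of $v_0\in V$ is the least $\mu$-mass of a closed half-space containing $v_0$; for $s=0$ it is $\mu(V)$. If the depth exceeds $m\ge0$, there is a function $\tau$ on $V$ with
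\begin{equation}\label{eq:depth}
 0\le\tau<\mu\,,\qquad\sum\tau(v)=m\,,\qquad\sum\tau(v)(v-v_0)=0\,.
\end{equation}
Indeed, consider the vectors $\sum\tau(v)(v-v_0)$ for which $0\le\tau\le\mu$ and $\sum\tau(v)$ equals the depth. They form a compact convex set that meets every closed half-space containing $0$. This set therefore contains $0$, and it remains to rescale.

\begin{cor}\label{cor:depth}
In a model, no point of $V$ in the interior of $\conv V$ has depth greater than $1$. In particular, a model of dimension $0$ has $\mu(V)\le1$. Moreover, for $\sigma\in\{0,1\}$ the members of $X$ in a coset of a subgroup of order $O(n^\sigma)$ have mass at most $2^\sigma$.
\end{cor}

\begin{proof}
Suppose that an interior point $v_0$ has depth greater than $1$, and take $\tau$ from~\eqref{eq:depth} with $m=1$. Mixing in a little of a positive probability vector with mean $v_0$ makes $\tau$ positive. For a frame with $\nu_0<\min(\mu-\tau)$, the functions $\pi_i=\nu_i\tau$ contradict Lemma~\ref{lem:plan}.

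If the last claim fails, Corollary~\ref{cor:model} gives a model with $\mu(V)>2^\sigma$ and $1\le s\le\sigma$. This settles $\sigma=0$. For $\sigma=1$ we get $|N|=O(1)$, so all fibres have mass at most $1$. A median of $\mu$ has depth greater than $1$ and hence is not an endpoint of $V$. This contradicts the first claim.
\end{proof}

\section{Resolution for Large Moduli}

\begin{thm}\label{thm:large}
Every sufficiently large integer $n$ satisfies $g(n)=4n-3$.
\end{thm}

\begin{proof}
Otherwise we are in the setting of the previous section. We may assume that one of the following holds.
\begin{enumerate}
\item[(I)] Some weight $\omega$ has mass $1$. We put $\eta=1/10$.
\item[(II)] Two weights $\omega,-\omega$ have masses $a\ge b>0$ with $a+b=1$. We put $\eta=b/10$.
\item[(III)] For some fixed $\gamma\in(0,1]$, any two weights $\omega,-\omega$ together have mass at most $1-\gamma$. We put $\eta=\gamma/10$.
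\end{enumerate}

Apply Corollary~\ref{cor:model} to $X$ with $\sigma=2$, obtaining a model with $M=\mu(V)\ge4-\eta$. By Corollary~\ref{cor:depth} its dimension is $1$ or $2$, and we can say more in both cases.

If $s=2$, then $|N|=O(1)$, and the members over any line lie in a coset of a subgroup of order $O(n)$. So $\mu$ gives mass at most $1$ to points and at most $2$ to lines.

If $s=1$, the fibres have mass at most $2$. A median has depth greater than $1$, so it is an endpoint of mass greater than $1$. Since $M-2>1$, its neighbour also has depth greater than $1$ and is the other endpoint. We may thus assume that $V=\{0,1\}$, where both points have mass at least $2-\eta$.

\smallskip\noindent\emph{Case} (I).
If $s=2$, then $Y$ consists of copies of $O(1)$ points. If $s=1$, apply Corollary~\ref{cor:model} with $\sigma=1$ to both fibres. The two new models have mass greater than $1$, hence dimension $1$ and $|N|=O(1)$. Either way, apart from a set of mass at most $3\eta$, the members of $X$ are copies of $O(1)$ points.

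By Reiher's theorem~\cite{Re}, some $n$ of the $4n-3$ members of $X$ have sum zero. Some point $x$ occurs among them with positive mass. Assign these $n$ members to the indices so that the $o(n)$ weights different from $\omega$ receive copies of $x$. The weighted sum is $\sum_i(w_i-\omega)x=0$, a contradiction.

\smallskip\noindent\emph{Case} (II).
We use the frame $\omega,-\omega$ with $u_1=1$, $u_2=-1$, $t=1$, and $\nu_0=0$. If $s=1$, then $\pi_1=(a-\frac b2,\frac b2)$, $\pi_2=(\frac b2,\frac b2)$, and $v_0=0$ contradict Lemma~\ref{lem:plan}. So let $s=2$ and $d=a-b$. It suffices to find $v_0\in V$ and $\tau\colon V\to\R$ with
\begin{equation}\label{eq:signed}
 |\tau|<\mu\,,\quad\sum\tau(v)=d\,,\quad\sum|\tau(v)|<1\,,\quad\sum\tau(v)(v-v_0)\in\Z^2\,.
\end{equation}
Indeed, let $\theta$ be the multiple of $\mu-|\tau|$ with total mass $\frac12(1-\sum|\tau(v)|)$. Then $\pi_1=\max(\tau,0)+\theta$ and $\pi_2=\max(-\tau,0)+\theta$ contradict Lemma~\ref{lem:plan}.

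By~\eqref{eq:depth} we may assume that every $v\in V$ has depth at most $d$. So there is an open half-plane $H_v\not\ni v$ whose complement has mass at most $d$. No point of $V$ lies in all $H_v$, but any four of them share a point of $V$, because $M>4d$. A minimal subfamily without a common point in $V$ therefore has at least five members. For each of its members choose a point of $V$ lying in all the others. None of these points is in the convex hull of the rest, so $V$ contains the vertices of a convex pentagon $P$. If $e_1,\dots,e_5$ are its edge vectors in cyclic order, then $P-P$ is a translate of
\begin{equation}\label{eq:pent}
 \sum_{i=1}^5\conv\{0,e_i\}=\sum_{i=1}^5\tfrac12\conv\{0,e_i,e_{i+1},e_i+e_{i+1}\}\,.
\end{equation}

Points have mass at most $d$. Lines have mass at most $2d$, since a median of a line has depth at least half the mass of the line. Corollary~\ref{cor:frac} thus gives $4\mu/M=\sum\kappa_A1_A$. For a small $\varepsilon>0$ consider
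\[
 \tau=\sum_A\kappa_A\Bigl(\bigl(a-\tfrac54\varepsilon\bigr)\xi_A-\bigl(b-\tfrac54\varepsilon\bigr)\xi'_A\Bigr)+\varepsilon(\xi-\xi')\,,
\]
where $\xi_A,\xi'_A$ are probability vectors on $A$, and $\xi,\xi'$ are probability vectors on the vertices of $P$. Then $|\tau|\le4a\mu/M+\varepsilon<\mu$, $\sum\tau(v)=d$, and $\sum|\tau(v)|\le1-\varepsilon/2$. Fix any $v_0$ and let the probability vectors vary. By~\eqref{eq:pent}, the vector $\sum\tau(v)(v-v_0)$ runs over a translate of a set as in Corollary~\ref{cor:real}, with $\sum|t_i|=(1-\frac52\varepsilon)+\frac52\varepsilon=1$. So~\eqref{eq:signed} can be satisfied.

\smallskip\noindent\emph{Case} (III).
Take a frame with $\nu_0\le\frac14\eta\min\mu\le\eta$. If $t|u_i|=1$, then $\omega_i=\pm\omega$ by~\eqref{eq:frame}, so these weights have total mass at most $1-\gamma$. Consequently
\[
 S=\sum_{i\ge1}t|u_i|\nu_i\ge2(1-\eta)-(1-\gamma)=1+8\eta\,.
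\]
If $s=1$, condition (ii) of Lemma~\ref{lem:plan} follows from (i). Subject to (i), the number $z$ runs over an open interval of length $S>1$. This interval contains an integer, a contradiction.

Let $s=2$. Put the mass $4-M\le\eta$ on a new rational point lying on no line through two points of $V$. Apply Corollary~\ref{cor:frac}, discard the quadrangles containing the new point, and multiply the coefficients by $1-\eta$. This gives quadrangles $A\subseteq V$ with
\[
 \sum_A\kappa_A1_A\le(1-\eta)\mu\qquad\text{and}\qquad1-2\eta\le\kappa=\sum_A\kappa_A<1\,.
\]
For arbitrary probability vectors $\xi_{i,A}$ on $A$, put
\[
 \pi_i=\nu_i\Bigl(\sum_A\kappa_A\xi_{i,A}+(1-\kappa)\frac\mu M\Bigr)\,.
\]
These functions are positive and satisfy (i). They satisfy (ii) because $\frac14\eta+(1-\eta)+\frac23\eta<1$. As the $\xi_{i,A}$ vary, $z$ runs over a translate of $\sum_{i,A}tu_i\nu_i\kappa_A\conv A$. Since $S\kappa\ge(1+8\eta)(1-2\eta)\ge1$, Corollary~\ref{cor:real} allows us to satisfy (iii) as well. This contradicts Lemma~\ref{lem:plan} and completes the proof.
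\end{proof}

Theorems~\ref{thm:prime} and~\ref{thm:large} leave~\eqref{eq:main} undecided for at most finitely many composite numbers $n$. We expect it to hold for them too, but we have not proved this, and the argument above gives no explicit bound on their size.

\end{document}
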